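\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\declaretheorem[name=Theorem, numberwithin=section]{theorem}
\declaretheorem[name=Lemma, sibling=theorem]{lemma}
\declaretheorem[name=Proposition, sibling=theorem]{proposition}
\declaretheorem[name=Corollary, sibling=theorem]{corollary}
\declaretheorem[name=Claim, sibling=theorem]{claim}
\declaretheorem[name=Question, sibling=theorem]{question}
\declaretheorem[name=Definition, style=definition, sibling=theorem]{definition}
\declaretheorem[name=Remark, style=remark, sibling=theorem]{remark}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rej}{rej}

\title{Short Kempe transformations between colorings\\ with fewer than $\Delta$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

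\begin{document}
\maketitle

\begin{abstract}
A Kempe change exchanges two colors on one connected component of the subgraph that they induce. Given a graph and a number $k$ of colors, can any proper $k$-coloring be turned into any other by Kempe changes? How many changes does it take?

For graphs of maximum degree $\Delta$, the first question has a positive answer for $k\ge\Delta$, with one exception. Reed proved that a graph of clique number $\omega$ can be colored with $\lceil(1-\varepsilon)(\Delta+1)+\varepsilon\omega\rceil$ colors, for an absolute constant $\varepsilon>0$. De Meyer, Legrand-Duchesne, Le\'on, Planken and Tamitegama asked for which $\varepsilon$ this many colors also make all colorings Kempe equivalent. We prove that a positive $\varepsilon$ exists: one can take $\varepsilon=10^{-4}$, and $O(n\log\Delta)$ changes suffice for graphs on $n$ vertices.

The core of the proof unfreezes a vertex by shifting colors along a short path. It is elementary, and it also gives a proof of Reed's theorem that uses no probability.
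\end{abstract}

\section{Introduction}

\subsection{Kempe changes and the configuration graph}

All colorings in this paper are proper. In a colored graph, a \emph{Kempe chain} is a connected component of the subgraph induced by two colors. A \emph{Kempe change} exchanges the two colors on one chain, and it always produces a proper coloring. The \emph{Kempe configuration graph} of a graph $G$ has the $k$-colorings of $G$ as vertices, and two colorings are adjacent when they differ by one Kempe change. Colorings in the same component are \emph{Kempe equivalent}. There are two basic questions about this graph.

\begin{question}\label{q:connected}
For which $k$ are all the $k$-colorings of $G$ Kempe equivalent?
\end{question}

\begin{question}\label{q:diameter}
For such $k$, how large is the diameter of the configuration graph?
\end{question}

\subsection{Palette size as a function of the degree and the clique number}

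Let $G$ have $n$ vertices, maximum degree $\Delta$, clique number $\omega$ and chromatic number $\chi$. The known answers to Question~\ref{q:connected} parallel the classic bounds on $\chi$.

\paragraph{With at least $\Delta$ colors.}
The counterpart of the greedy bound is due to Las Vergnas and Meyniel~\cite{LM81}: all $k$-colorings are Kempe equivalent when $k\ge\Delta+1$. The counterpart of Brooks' theorem was conjectured by Mohar~\cite{Mohar06}, and proved by Feghali, Johnson and Paulusma~\cite{FJP17} and by Bonamy, Bousquet, Feghali and Johnson~\cite{BBFJ19}. It states that all $\Delta$-colorings of a connected graph are Kempe equivalent, unless the graph is the triangular prism. Regarding Question~\ref{q:diameter}, Bonamy, Delecroix and Legrand-Duchesne~\cite{BDL24} obtained the bounds $O(n)$ and $O(n^2)$ in these two cases, respectively.

\paragraph{With fewer than $\Delta$ colors.}
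After Brooks' theorem comes the theorem of Reed~\cite{Reed98}: there is a constant $\varepsilon>0$ such that every graph satisfies $\chi\le\lceil(1-\varepsilon)(\Delta+1)+\varepsilon\omega\rceil$. Its counterpart is the subject of the following question of De Meyer, Legrand-Duchesne, Le\'on, Planken and Tamitegama~\cite{DLLPT25}.

\begin{question}\label{q:reed}
For which $\varepsilon$ is it true that, for every graph and every integer $k\ge(1-\varepsilon)(\Delta+1)+\varepsilon\omega$, all $k$-colorings are Kempe equivalent?
\end{question}

They observed that a construction from~\cite{BHLN24} rules out every $\varepsilon>1/3$, and they conjectured that $\varepsilon=1/3$ works. They also treated graphs without odd holes. For general graphs, to our knowledge, no positive value of $\varepsilon$ was known to work. Our main result provides one, together with a short transformation.

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
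Let $\varepsilon=10^{-4}$. Let $G$ be a graph on $n$ vertices with maximum degree $\Delta\ge2$ and clique number $\omega$, and let $k\ge(1-\varepsilon)(\Delta+1)+\varepsilon\omega$ be an integer. Then any $k$-coloring of $G$ can be transformed into any other by $O(n\log\Delta)$ Kempe changes, where the hidden constant is absolute.
\end{restatable}

Thus Reed's theorem has a Kempe version, and for fixed $\Delta$ the diameter is linear. We deduce Theorem~\ref{thm:main} from a statement in which the chromatic number replaces the clique number.

\begin{restatable}{theorem}{ThmChi}\label{thm:chi}
Let $\Delta$ and $t\ge0$ be integers. Let $G$ be a graph on $n$ vertices with maximum degree at most $\Delta$ and chromatic number $\chi\le\Delta+1-70(t+1)$. For every $k\ge\Delta+1-t$, any $k$-coloring of $G$ can be transformed into any other by at most $2n\log_2\chi+13n$ Kempe changes.
\end{restatable}

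For example, triangle-free graphs satisfy $\chi\le(1+o(1))\Delta/\ln\Delta$~\cite{Molloy19}, so all their $k$-colorings are Kempe equivalent once $k\ge(69/70+o(1))\Delta$.

We do not reach the conjectured constant $1/3$, and the optimal value in Question~\ref{q:reed} remains open.

\subsection{Unfreezing along ladders}

Our starting point is the work of Bousquet, Feuilloley, Heinrich and Rabie~\cite{BFHR22} on $(\Delta+1)$-colorings. Call a vertex \emph{frozen} if its closed neighborhood contains every color. They treat a non-frozen vertex as a resource that can be transported and duplicated. It is transported along a path, called a \emph{ladder}, in which each vertex takes the color just released by its neighbor. It is duplicated because these recolorings also unfreeze vertices beside the path. Once the resource is available everywhere, all ladders are short and the transformation has linear length.

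With $\Delta+1$ colors, the neighbors of a frozen vertex have distinct colors, so any induced path of frozen vertices can serve as a ladder. With $\Delta+1-t$ colors, we face two new difficulties.

\paragraph{Not every path is a ladder.}
A frozen vertex may now see repeated colors, and recoloring one of the repeated neighbors releases nothing. We have to steer around these neighbors, which creates chords, and chords create conflicts. We therefore grow a whole forest of ladders, in which each vertex reserves the color that it will need. The reservations in turn exclude further edges. We show that, as long as the forest doubles at each level, only $O(t)$ edges per vertex are lost on average.

\paragraph{There may be no non-frozen vertex to start from.}
Here we use a Kempe change. At the level where the forest stops doubling, a typical edge is a Kempe chain on its own. Exchanging its two colors releases a color at a typical vertex that is adjacent to just one of its ends. If no such vertex is usable, then we find a clique of size $\Delta-O(t)$.

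\subsection{Related work}

\paragraph{Bounds on the chromatic number.}
Reed~\cite{Reed98} conjectured that his bound holds with $\varepsilon=1/2$. His theorem was given a shorter proof in~\cite{KR16}, and for large $\Delta$ the constant was raised to $1/26$ in~\cite{BPP22} and to $0.119$ in~\cite{HJK22}. These proofs are probabilistic, and they build a coloring from scratch. For Question~\ref{q:reed} we have to improve a coloring that is given to us. Our method yields Reed's theorem with $\varepsilon=1/70$ for every $\Delta$ (Corollary~\ref{cor:reed}).

\paragraph{List versions.}
Kempe equivalence with lists whose size is the degree is studied in~\cite{CM24,Wang26}. Single vertex recoloring with lists of size degree plus one is studied in~\cite{CCCHK25}. None of these settings allows fewer colors than the degree.

\paragraph{Other techniques that we borrow.}
Kempe changes around an uncolored vertex appear in the proof of Brooks' theorem by Melnikov and Vizing~\cite{MV69}. Panconesi and Srinivasan~\cite{PS95} showed that a partial $\Delta$-coloring can be extended by recoloring a path of logarithmic length. Moving an uncolored vertex until a large clique appears is the strategy of Cranston and Rabern~\cite{CR15}, following Mozhan. The term \emph{solo} comes from the work of Kierstead and Kostochka on equitable coloring~\cite{KK08}. Stopping a search when it no longer doubles is the standard ball-growing argument. Finally, installing a target coloring one class at a time, and renaming the colors at the end, are standard in recoloring; see for instance~\cite{BB18}.

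\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the terminology and defines our ladders. Section~\ref{sec:outline} states the two steps of the argument and derives Theorem~\ref{thm:main} from them. The two steps are proved in Sections~\ref{sec:unfreeze} and~\ref{sec:classes}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and colorings.}
Graphs are finite and simple, and $N(v)$ is the set of neighbors of $v$. A \emph{$k$-coloring} takes its values in a fixed palette of $k$ colors, not all of which need to be used. Giving a vertex a new color that is absent from its neighborhood is a Kempe change, whose chain is that single vertex. We use the following fact without further mention.

\begin{remark}
Let $Y$ be a union of color classes of a coloring of $G$. A Kempe change of $G-Y$ between two colors that do not appear on $Y$ is also a Kempe change of $G$.
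\end{remark}

The only outside result that our proofs need is the following. It serves only for the case $k\ge\Delta+1$ of Theorem~\ref{thm:main}.

\begin{theorem}[\cite{BDL24}]\label{thm:bdl}
If $G$ has $n$ vertices and maximum degree less than $k$, then any $k$-coloring of $G$ can be transformed into any other by $O(n)$ Kempe changes.
\end{theorem}

\paragraph{Frozen vertices and solo neighbors.}
Let $X$ be a set of vertices of $G$, called \emph{uncolored}, and let $\alpha$ be a $q$-coloring of $G-X$. An uncolored vertex $x$ is \emph{frozen} if all $q$ colors appear on $N(x)$. A colored neighbor $u$ of a vertex $v$ is \emph{solo at $v$} if no other neighbor of $v$ has color $\alpha(u)$. If $u$ is solo at $w$ and $w$ is solo at $u$, then $\{u,w\}$ is a Kempe chain of $G-X$.

\paragraph{Ladders.}
We adapt the ladders of~\cite{BFHR22}. Ours are listed starting from the vertex that we want to unfreeze, and they may have chords.

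\begin{definition}\label{def:ladder}
A \emph{ladder} of length $m\ge0$ is a sequence $P=(v_0,\dots,v_m)$ of distinct vertices, with $v_0\in X$, such that:
\begin{enumerate}
\item for every $j<m$, the vertex $v_{j+1}$ is solo at $v_j$;
\item if $i<j<m$ and $v_i$ is adjacent to $v_j$, then $\alpha(v_{i+1})\ne\alpha(v_{j+1})$.
\end{enumerate}
For $j<m$, we say that $v_j$ \emph{reserves} the color $\alpha(v_{j+1})$ on $P$.
\end{definition}

The second condition says that adjacent vertices reserve different colors. A ladder can be set in motion by any Kempe change at its end that respects the reservations.

\begin{lemma}\label{lem:ladder}
Let $P=(v_0,\dots,v_m)$ be a ladder with $m\ge1$. Consider a Kempe change of $G-X$ whose chain $Z$ contains $v_m$ and no other vertex of $P$. Assume that no vertex of $Z$ receives a color that one of its neighbors reserves on $P$. Then $m$ Kempe changes of $G-X$ suffice to make $v_0$ non-frozen.
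\end{lemma}

\begin{proof}
Perform the given change, and then visit $v_{m-1},\dots,v_0$ in this order. We claim that, when $v_j$ is visited, its reserved color $c=\alpha(v_{j+1})$ is absent from $N(v_j)$. If $j\ge1$, we then recolor $v_j$ with $c$.

A neighbor of $v_j$ in $Z$ does not have color $c$, by assumption. A neighbor $v_i$ with $j<i<m$ has its own reserved color, which differs from $c$. Every other colored neighbor still has its color from $\alpha$ and is distinct from $v_{j+1}$. It does not have color $c$, because $v_{j+1}$ is solo at $v_j$. This proves the claim, and the case $j=0$ shows that $v_0$ ends up non-frozen.
\end{proof}

\section{Outline of the proofs}\label{sec:outline}

\paragraph{First step.}
We show that, in the absence of large cliques, some uncolored vertex can always be unfrozen. The more uncolored vertices there are, the cheaper this is.

\begin{restatable}{proposition}{PropUnfreeze}\label{prop:unfreeze}
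Let $\Delta$, $\tau\ge1$ and $q\ge\Delta+1-\tau$ be integers. Let $G$ be a graph on $n$ vertices with maximum degree at most $\Delta$ and clique number at most $\Delta+1-70\tau$. Let $X$ be a non-empty set of vertices, and let $\alpha$ be a $q$-coloring of $G-X$. Then some vertex of $X$ can be made non-frozen by at most $\log_2(n/|X|)+2$ Kempe changes of $G-X$.
\end{restatable}

\begin{corollary}\label{cor:reed}
Every graph satisfies $\chi\le\Delta+1-\lfloor(\Delta+1-\omega)/70\rfloor$.
\end{corollary}

\begin{proof}
Let $\tau=\lfloor(\Delta+1-\omega)/70\rfloor$. If $\tau=0$, this is the greedy bound. Otherwise, let $q=\Delta+1-\tau$ and start with every vertex uncolored. As long as uncolored vertices remain, Proposition~\ref{prop:unfreeze} allows us to color one more.
\end{proof}

\paragraph{Second step.}
Proposition~\ref{prop:unfreeze} allows us to remove one color from a given coloring. We put this color on a class of a fixed optimal coloring, set that class aside, and repeat on the rest of the graph. If the classes are maximal independent sets, then the degree bound, the chromatic number and the number of colors all drop by one at each stage. The proposition therefore keeps applying until the graph is exhausted. This gives Theorem~\ref{thm:chi}, whose proof is in Section~\ref{sec:classes}.

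The main theorem follows from these two steps.

\ThmMain*

\begin{proof}
Let $t=\Delta+1-k$. If $t\le0$, we apply Theorem~\ref{thm:bdl}. If $t\ge1$, the assumption on $k$ gives
\[
\Delta+1-\omega\ \ge\ 10^4\,t\ \ge\ 70\cdot70(t+1).
\]
By Corollary~\ref{cor:reed}, we get $\chi\le\Delta+1-70(t+1)$. Theorem~\ref{thm:chi} now gives a transformation of length at most $2n\log_2\Delta+13n$.
\end{proof}

\section{Unfreezing a vertex}\label{sec:unfreeze}

This section contains the proof of the following statement.

\PropUnfreeze*

We assume that the conclusion fails, and we find a clique that is too large. The coloring $\alpha$ is fixed throughout. Since the clique number is at least $1$, we have $\Delta\ge70\tau$.

\subsection{A forest of ladders}

We construct disjoint sets $V_0,V_1,\dots$, called \emph{levels}. Each vertex $v\in V_\ell$ comes with a ladder $P_v$ of length $\ell$ that ends at $v$, and we write $\ell(v)=\ell$. The other vertices of $P_v$ are the \emph{ancestors} of $v$. There is one in each earlier level, and the last one is the \emph{parent} of $v$.

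Set $V_0=X$, and $P_x=(x)$ for $x\in X$. Suppose that $V_0,\dots,V_\ell$ have been constructed, and let $v\in V_\ell$.
\begin{itemize}
\item A color is \emph{blocked} at $v$ if some neighbor of $v$ reserves it on $P_v$.
\item The vertex $v$ \emph{accepts} a neighbor $u$ if $u$ is solo at $v$ and $\alpha(u)$ is not blocked at $v$. It \emph{rejects} all its other neighbors.
\end{itemize}
If $v$ accepts $u$ and $u$ is not on $P_v$, then appending $u$ to $P_v$ gives a ladder, which we denote by $P_v\,u$. Let $V_{\ell+1}$ be the set of vertices outside $V_0\cup\dots\cup V_\ell$ that are accepted by some vertex of $V_\ell$. For each $u\in V_{\ell+1}$, choose one such vertex $v$ and set $P_u=P_v\,u$.

A vertex may accept a neighbor that was placed earlier. In every case,
\begin{equation}\label{eq:level}
\text{if $v$ accepts $u$, then $u$ belongs to a level and }\ell(u)\le\ell(v)+1.
\end{equation}

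Let $T_\ell=V_0\cup\dots\cup V_\ell$, with $T_\ell=\emptyset$ for $\ell<0$. Choose $L\ge0$ that maximizes $|T_L|/2^L$, and let $M=|T_L|$. Then
\begin{equation}\label{eq:growth}
|T_\ell|\le2^{\ell-L}M\qquad\text{for every integer }\ell.
\end{equation}
Taking $\ell=0$ shows that $L\le\log_2(n/|X|)$. Our assumption therefore has the following consequence.
\begin{itemize}
\item[$(*)$] Every vertex of $X$ is frozen, and Lemma~\ref{lem:ladder} applies to no ladder of length at most $L+2$.
\end{itemize}

\subsection{Rejections are rare}

For a vertex $v$ in some level, let $a(v)$ be the number of neighbors that it accepts, and let $d(v)=\Delta-a(v)$. In particular, $v$ rejects at most $d(v)$ neighbors. Let $D_\ell=\sum_{v\in T_\ell}d(v)$.

\begin{lemma}\label{lem:rare}
For every $\ell\le L+2$, we have $D_\ell\le4\tau\,2^{\ell-L}M$.
\end{lemma}

\begin{proof}
For $v\in T_{L+2}$, let $f(v)$ be the number of ancestors of $v$, other than its parent, that are adjacent to $v$.

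\begin{claim}\label{clm:deficit}
For every $v\in T_{L+2}$, we have $d(v)\le2\tau+2f(v)$.
\end{claim}

\begin{proof}
We first check that every color $c$ that is not blocked at $v$ appears on $N(v)$. If $v\in X$, this holds because $v$ is frozen. If $v\notin X$, then $c\ne\alpha(v)$, since the parent of $v$ reserves $\alpha(v)$. If $c$ were absent from $N(v)$, then Lemma~\ref{lem:ladder} would apply to $P_v$ and to the change that recolors $v$ with $c$, contradicting~$(*)$.

Let $q'$ be the number of colors that are not blocked at $v$. At most $f(v)+1$ colors are blocked, so $q'\ge\Delta-\tau-f(v)$. Exactly $a(v)$ of these $q'$ colors appear once on $N(v)$, and the others appear at least twice. Hence $\Delta\ge2q'-a(v)$, which gives
\[
d(v)=\Delta-a(v)\le2(\Delta-q')\le2\tau+2f(v).\qedhere
\]
\end{proof}

An ancestor counted by $f(v)$ has level at most $\ell(v)-2$, so it rejects $v$ by~\eqref{eq:level}. Therefore $\sum_{v\in T_\ell}f(v)\le D_{\ell-2}$. Summing Claim~\ref{clm:deficit} over $T_\ell$ gives
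\[
D_\ell\le2\tau|T_\ell|+2D_{\ell-2}\qquad\text{for every }\ell\le L+2.
\]
We conclude by induction on $\ell$. For $\ell<0$ we have $D_\ell=0$. For $\ell\ge0$, the inequality above and~\eqref{eq:growth} give
\[
D_\ell\le2\tau\,2^{\ell-L}M+8\tau\,2^{\ell-2-L}M=4\tau\,2^{\ell-L}M.\qedhere
\]
\end{proof}

\subsection{Choosing a typical edge}

An \emph{arc} is a pair $(z,u)$ such that $z\in T_L$ and $z$ accepts $u$. By~\eqref{eq:level}, we then have $u\in T_{L+1}$. We look for an arc around which the color of $u$ is not reserved, and around which there are few rejections.

\begin{definition}
An arc $(z,u)$ is \emph{clean} if no ancestor of $z$ at distance at most $2$ from $u$ in $G$ reserves $\alpha(u)$ on $P_z$.
\end{definition}

Let $\rej_\ell(u)$ be the number of vertices of $T_\ell$ that reject $u$, so that $\sum_u\rej_\ell(u)\le D_\ell$. The \emph{cost} of an arc is
\[
\cost(z,u)=d(z)+d(u)+\rej_{L+2}(u)+2\rej_{L-1}(u)+2\bigl(L+1-\ell(u)\bigr).
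\]
All five terms are non-negative.

\begin{lemma}\label{lem:arc}
There is a clean arc of cost at most $60\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rare}, the number of arcs is $\Delta M-D_L\ge(\Delta-4\tau)M$.

Let $\lambda=\lceil\log_2(2\Delta^3)\rceil$. If an arc $(z,u)$ is not clean, then an ancestor of $z$ witnesses this. We count these arcs according to the level of the witness.

\smallskip\noindent
\textbf{Case 1:} the witness is in $T_{L-\lambda}$. By~\eqref{eq:growth}, this set has at most $M/(2\Delta^3)$ vertices. A ball of radius $2$ has at most $2\Delta^2$ vertices, so there are at most $M/\Delta$ choices for $u$. This accounts for at most $M$ arcs.

\smallskip\noindent
\textbf{Case 2:} the witness is not in $T_{L-\lambda}$. A vertex $z\in T_L$ has at most $\lambda-1$ such ancestors. Each of them reserves one color on $P_z$, and $z$ accepts at most one neighbor of each color. This accounts for at most $(\lambda-1)M$ arcs.

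\smallskip
Since $\Delta\ge70\tau\ge70$, we have $4\tau\le0.1\Delta$ and $\lambda\le3\log_2\Delta+2\le0.3\Delta$. So the number of clean arcs is at least $(\Delta-4\tau-\lambda)M\ge0.6\Delta M$.

We now bound the total cost of all the arcs. By~\eqref{eq:growth},
\[
\sum_{u\in T_{L+1}}\bigl(L+1-\ell(u)\bigr)=\sum_{j=0}^{L}|T_j|\le2M.
\]
A vertex is the first element of at most $\Delta$ arcs, and the second element of at most $\Delta$ arcs. By Lemma~\ref{lem:rare}, the total cost is thus at most
\begin{align*}
\Delta\bigl(D_L+D_{L+1}+D_{L+2}+2D_{L-1}+4M\bigr)
&\le\Delta M\,(4\tau+8\tau+16\tau+4\tau+4)\\
&\le36\tau\Delta M.
\end{align*}
Hence some clean arc has cost at most $36\tau/0.6=60\tau$.
\end{proof}

\subsection{Finishing the proof of Proposition~\ref{prop:unfreeze}}

\begin{lemma}\label{lem:clique}
If $(z,u)$ is a clean arc, then $G$ has a clique of size at least $\Delta+1-\cost(z,u)$.
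\end{lemma}

\begin{proof}
First, $u$ is not on $P_z$. Indeed, $u$ is colored and distinct from $z$. If it were on $P_z$, then its predecessor would be an ancestor of $z$ that is adjacent to $u$ and reserves $\alpha(u)$, and the arc would not be clean.

Let $W$ be the set of vertices $w$ such that:
\begin{itemize}
\item[(a)] $u$ accepts $w$, and $w$ accepts $u$;
\item[(b)] $w$ is not on $P_z$;
\item[(c)] no ancestor of $z$ adjacent to $u$ reserves $\alpha(w)$ on $P_z$.
\end{itemize}
Let $w\in W$. By~(a), the set $\{u,w\}$ is a Kempe chain of $G-X$, and we call the corresponding change the \emph{swap of $uw$}. It gives the color $\alpha(w)$ to $u$ and the color $\alpha(u)$ to $w$. By~(c), no ancestor of $z$ adjacent to $u$ reserves $\alpha(w)$. Since the arc is clean and $w$ is adjacent to $u$, we also have:
\begin{itemize}
\item[(d)] no ancestor of $z$ adjacent to $w$ reserves $\alpha(u)$ on $P_z$.
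\end{itemize}
So the swap respects the reservations of all the ancestors of $z$.

\begin{claim}\label{clm:adjacent}
Every vertex of $W$ is adjacent to $z$.
\end{claim}

\begin{proof}
Suppose that $w\in W$ is not adjacent to $z$. Consider the ladder $P_z\,u$, which has length at most $L+1$ and does not contain $w$. Its only new reservation is that of $\alpha(u)$ by $z$. The swap of $uw$ gives this color to $w$, which is not a neighbor of $z$. Hence Lemma~\ref{lem:ladder} applies, contradicting~$(*)$.
\end{proof}

Let $K$ be the set of vertices of $W$ that are accepted by $z$.

\begin{claim}\label{clm:clique}
The set $K$ is a clique.
\end{claim}

\begin{proof}
Suppose that $y$ and $w$ are distinct non-adjacent vertices of $K$. The colors $\alpha(u)$, $\alpha(y)$ and $\alpha(w)$ are pairwise distinct, because the three vertices are solo at $z$.

Since $z$ accepts $y$ and $y$ is not on $P_z$, the sequence $P_z\,y$ is a ladder. We claim that $P_z\,y\,u$ is one too. The vertex $u$ is solo at $y$ by~(a). The new reservation is that of $\alpha(u)$ by $y$. It conflicts with no ancestor of $z$, by~(d) applied to $y$. It does not conflict with $z$ either, since $z$ reserves $\alpha(y)$.

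This ladder has length at most $L+2$ and does not contain $w$. The swap of $uw$ respects the reservation of $z$, because it does not involve the color $\alpha(y)$. It respects the reservation of $y$, because $\alpha(u)$ goes to $w$, which is not a neighbor of $y$. Hence Lemma~\ref{lem:ladder} applies, contradicting~$(*)$.
\end{proof}

By the two claims, $K\cup\{u,z\}$ is a clique of size $|K|+2$. It remains to bound $|K|$.

Let $h$ be the number of ancestors of $z$ that are adjacent to $u$. They all belong to $T_{L-1}$, so at most $\rej_{L-1}(u)$ of them reject $u$. By~\eqref{eq:level}, the others have distinct levels between $\ell(u)-1$ and $L-1$. Therefore
\[
h\le\rej_{L-1}(u)+L+1-\ell(u).
\]
The vertex $u$ accepts $\Delta-d(u)$ vertices. They belong to $T_{L+2}$ and have distinct colors. Among them, at most $\rej_{L+2}(u)$ violate~(a), at most $h+1$ violate~(b), and at most $h$ violate~(c). By Claim~\ref{clm:adjacent}, every vertex of $W\setminus K$ is a neighbor of $z$ that $z$ rejects, so there are at most $d(z)$ such vertices. Altogether,
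\[
|K|+2\ \ge\ \Delta-d(u)-\rej_{L+2}(u)-(2h+1)-d(z)+2\ \ge\ \Delta+1-\cost(z,u).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:arc} and~\ref{lem:clique} give a clique of size at least $\Delta+1-60\tau$. This contradicts the bound $\Delta+1-70\tau$ on the clique number, and proves Proposition~\ref{prop:unfreeze}.

\section{Recoloring one class at a time}\label{sec:classes}

We prove Theorem~\ref{thm:chi} after three short lemmas.

\subsection{Emptying a color class}

\begin{lemma}\label{lem:empty}
Let $\Delta$, $t\ge0$ and $k\ge\Delta+1-t$ be integers. Let $H$ be a graph on at most $n$ vertices, with maximum degree at most $\Delta$ and clique number at most $\Delta+1-70(t+1)$. Consider a $k$-coloring of $H$ in which a color $c$ is used at most $\mu$ times, where $0<\mu\le n$. Then at most $\mu\,(\log_2(n/\mu)+4.5)$ Kempe changes lead to a coloring that does not use $c$.
\end{lemma}

\begin{proof}
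Let $X$ be the current set of vertices of color $c$, and suppose that it is not empty. We regard $X$ as uncolored, and we apply Proposition~\ref{prop:unfreeze} with $\tau=t+1$ and with the $q=k-1$ other colors. The resulting changes do not involve $c$, so they are Kempe changes of $H$. After them, some $x\in X$ has a color other than $c$ that is absent from $N(x)$, and we give it this color. This decreases $|X|$ by one, using at most $\log_2(n/|X|)+3$ changes.

Suppose that the class of $c$ initially has $m\ge1$ vertices. Since $m!\ge(m/e)^m$, the total number of changes is at most
\[
\sum_{i=1}^m\Bigl(\log_2\frac ni+3\Bigr)\le m\Bigl(\log_2\frac nm+\log_2e+3\Bigr)\le m\Bigl(\log_2\frac nm+4.5\Bigr).
\]
The last expression is increasing in $m$ on $(0,n]$, and $m\le\mu$.
\end{proof}

\subsection{The target partition}

\begin{lemma}\label{lem:target}
Let $G$ have $n$ vertices, maximum degree at most $\Delta$ and chromatic number $\chi$. There is a partition of $V(G)$ into independent sets $I_1,\dots,I_\chi$ such that, for $0\le j<\chi$, the graph $G_j=G-(I_1\cup\dots\cup I_j)$ has chromatic number $\chi-j$, maximum degree at most $\Delta-j$, and at most $n(\chi-j)/\chi$ vertices.
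\end{lemma}

\begin{proof}
The three properties hold for $G_0=G$. Given $G_j$, take a largest class in a $(\chi-j)$-coloring of $G_j$, and extend it to a maximal independent set $I_{j+1}$ of $G_j$. Removing $I_{j+1}$ lowers the chromatic number by exactly one. By maximality, it lowers the degree of every remaining vertex by at least one. It also removes at least a fraction $1/(\chi-j)$ of the vertices of $G_j$. The three properties follow by induction, and no vertex remains after $\chi$ steps.
\end{proof}

The next lemma is well known, and we include its proof for completeness.

\begin{lemma}\label{lem:rename}
Let $k>\chi$, and consider two $k$-colorings of an $n$-vertex graph whose non-empty color classes are the same $\chi$ sets. Then one can be transformed into the other by at most $2n$ single vertex recolorings.
\end{lemma}

\begin{proof}
A whole class can be moved to an unused color, one vertex at a time. We repeat the following until every class has its target color. If the target color of some class is unused, we move that class to it. Otherwise, the colors in use are exactly the $\chi$ target colors. We then \emph{park} a class that does not have its target color on an unused color, which is not a target color.

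Parking happens only when no class is currently parked. So a parked class next moves to its target color, and a class that has its target color never moves again. Each class thus moves at most twice.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:chi}}

\ThmChi*

\begin{proof}
The assumptions imply that $k>\chi$. Fix the sets $I_j$ and the graphs $G_j$ given by Lemma~\ref{lem:target}. We transform an arbitrary $k$-coloring, in $\chi$ stages, into one whose non-empty classes are $I_1,\dots,I_\chi$.

Suppose that $j<\chi$ and that each of $I_1,\dots,I_j$ is already an entire color class. Then $G_j$ is colored with the other $k-j$ colors, and Kempe changes of $G_j$ within these colors are Kempe changes of $G$. The graph $G_j$ has maximum degree at most $\Delta-j$, and we have
\[
\omega(G_j)\le\chi-j\le(\Delta-j)+1-70(t+1)
\qquad\text{and}\qquad
k-j\ge(\Delta-j)+1-t.
\]
So Lemma~\ref{lem:empty} applies to $G_j$, with the parameters $\Delta-j$, $t$ and $k-j$. Among the $k-j$ colors, let $c$ be one that is used least. It appears on at most $|V(G_j)|/(\chi-j)\le n/\chi$ vertices. We remove it with at most $(n/\chi)(\log_2\chi+4.5)$ Kempe changes. Then we give the color $c$ to the vertices of $I_{j+1}$, one at a time. Now $I_{j+1}$ is an entire color class, and the stage is complete.

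The $\chi$ stages use at most $n(\log_2\chi+4.5)+n$ changes in total. We apply them to each of the two given colorings, and we join the two results by Lemma~\ref{lem:rename}. Kempe changes are reversible, so this gives a transformation of length at most
\[
2\bigl(n\log_2\chi+5.5n\bigr)+2n=2n\log_2\chi+13n.\qedhere
\]
\end{proof}

\end{document}
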